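\documentclass[11pt]{article}
\usepackage{fullpage,times,amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\title{An Optimal Sublinear Space Approximation for\\ Positive 2-Local Hamiltonians}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the problem of estimating the largest eigenvalue of a Hamiltonian on $n$ qubits whose terms are positive semidefinite, act on two qubits each, and arrive in a stream in arbitrary order. Adding up the traces of the terms gives a $4$-approximation, and going below $2$ takes $\Omega(n)$ space already for MAX-CUT. Kallaugher and Parekh [FOCS'22] reached the factor $2+\eps$ for unweighted Quantum Max-Cut. They obtained only $5/2+\eps$ in the weighted case, and left general terms open.

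Our main result is that $2$ is the right answer for all such Hamiltonians: for every $\eps>0$, a $(2+\eps)$-approximation can be computed in one pass with $n^{1-\Omega_\eps(1)}$ bits of classical memory. If the terms have no one-qubit fields, then $O_\eps(\log n)$ bits suffice. This closes the gap for weighted Quantum Max-Cut.

The proof shows that the largest eigenvalue is within a factor of $2$ of the optimum of a concave quadratic program plus the weight of a maximum matching. Both quantities can be estimated from constant size samples. The main tool is a monogamy of entanglement inequality that takes the Bloch vectors of the qubits into account.
\end{abstract}

\tableofcontents
\newpage

\section{Introduction}

A \emph{positive 2-local Hamiltonian} on $n$ qubits is an operator $H=\sum_{e\in E}h_e$, where $([n],E)$ is a simple graph and $h_e\succeq 0$ acts on the two endpoints of $e$. The goal is to find its largest eigenvalue $\Lambda$. This is the quantum version of Boolean Max-2CSP. Diagonal terms express MAX-CUT, MAX-DICUT and MAX-2SAT, and multiples of the singlet projector express Quantum Max-Cut. In this paper we determine how well $\Lambda$ can be approximated by a streaming algorithm with sublinear memory.

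The algorithm makes one pass over the edges, in adversarial order. Each edge appears once, together with the $4\times4$ matrix $h_e\ne0$. The real and imaginary parts of the entries are integers of magnitude $n^{O(1)}$. Space is the number of bits kept between stream items. An $\alpha$-approximation must output a number in $[\Lambda,\alpha\Lambda]$ with probability at least $2/3$.

Let $W=\sum_e\tr h_e$. The maximally mixed state has energy $W/4$ and no state has energy above $W$, so one counter gives a $4$-approximation. With $\tilde O(n)$ space one can store enough randomly sampled terms to get a $(1+\eps)$-approximation (see \cite{BBP26}). Kapralov and Krachun \cite{KK19} proved that a $(2-\eps)$-approximation of MAX-CUT needs $\Omega(n)$ space. Kallaugher and Parekh \cite{KP22} extended this bound to Quantum Max-Cut and to quantum algorithms, with instances that are simple graphs. They matched it for unweighted Quantum Max-Cut by a $(2+\eps)$-approximation in logarithmic space. For weighted graphs their algorithm gives $5/2+\eps$. They also raised the question of more general 2-local Hamiltonians, for which we are not aware of any sublinear space guarantee below $4$. The optimal factor was thus known to lie in $[2,5/2]$ for weighted Quantum Max-Cut and in $[2,4]$ in general. We show that it equals $2$ in both cases.

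\begin{theorem}\label{thm:main}
For every $\eps\in(0,1)$ there is $\delta>0$ and a randomized single-pass streaming algorithm that uses $O_\eps(n^{1-\delta})$ bits and gives a $(2+\eps)$-approximation to the largest eigenvalue of every positive 2-local Hamiltonian on $n$ qubits.
\end{theorem}

Call a term \emph{field-free} if its Pauli expansion has no one-qubit components. The terms of weighted Quantum Max-Cut and of the XY and EPR models are of this kind.

\begin{theorem}\label{thm:log}
For every $\eps\in(0,1)$ there is a randomized single-pass streaming algorithm that uses $O_\eps(\log n)$ bits and gives a $(2+\eps)$-approximation for positive 2-local Hamiltonians with field-free terms.
\end{theorem}

By the lower bounds of \cite{KK19,KP22}, the constant $2$ cannot be improved in either theorem, even with $o(n)$ qubits of memory. One should not expect logarithmic space when fields are present, since beating $9/4$ for MAX-DICUT takes $\Omega(\sqrt n)$ classical bits \cite{CGV20}. We have not optimized the dependence on $\eps$. Our proof is specific to two-qubit terms, and we make no claim about larger locality or local dimension.

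Our main technical contribution is an explicit quantity $R$ with $\Lambda\le R\le2\Lambda$. It is the sum of two parts that can be computed separately. The first is the maximum of a concave quadratic function of the one-qubit marginals, and the second is the weight of a maximum matching. On classical instances the first part already uses up the whole factor of $2$. All the energy that is due to entanglement must therefore be charged to the matching, with no further loss. We do this with a monogamy inequality for stars (Lemma~\ref{lm:star}). The usual star bound controls only the overlaps of the edges with maximally entangled states. Ours also controls the extent to which the Bloch vectors disagree with these states.

\medskip\noindent{\bf Related work:}
For classical constraint satisfaction problems, the threshold for sublinear space is the integrality gap of the basic linear program. Lower bounds appear in \cite{FMW26,STV26}. Algorithms were given first for MAX-DICUT \cite{SSSV25,ABFS25} and then in general \cite{ABF26}. These algorithms simulate a local computation on a sample of the vertices and treat vertices of large degree separately. Section~\ref{sec:sim} follows the same approach. The factor $2$ for Boolean Max-2CSP goes back to Trevisan's rounding of the linear program \cite{Tre98}.

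Outside streaming, Gharibian and Kempe \cite{GK12} showed that some product state has energy at least $\Lambda/2$. Parekh and Thompson \cite{PT21,PT22} round semidefinite programs to product states, and reach the ratio $1/2$ for field-free terms. These results do not give streaming algorithms, because the best product state energy generalizes MAX-CUT and is itself hard to estimate. The use of star bounds, and of states built from matchings or stars alongside product states, comes from work on Quantum Max-Cut \cite{AGM20,KP22,LP24}; see also \cite{BBKL26}. In particular, Lee and Parekh \cite{LP24} turn monogamy inequalities into a point of the matching polytope, as we do in Section~\ref{sec:sandwich}.

\paragraph{Organization}
Section~\ref{sec:estimator} defines $R$, states our main technical theorem (Theorem~\ref{thm:sandwich}), and derives Theorem~\ref{thm:main} from it and two algorithmic lemmas. Section~\ref{sec:prelim} collects standard facts. Section~\ref{sec:excess} introduces the excess of a pair of qubits, and Section~\ref{sec:overview} explains its role through examples. Section~\ref{sec:sandwich} proves Theorem~\ref{thm:sandwich} assuming the star inequality, which is proved in Section~\ref{sec:star}. The algorithmic lemmas are proved in Section~\ref{sec:alg}, and Theorem~\ref{thm:log} in Section~\ref{sec:log}.

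\section{The estimator and the sampling model}\label{sec:estimator}

Write $w_e=\tr h_e$ and $d_v=\sum_{e\ni v}w_e$, so that $\sum_vd_v=2W$. We ignore isolated vertices. Let $\sigma=(\sigma_1,\sigma_2,\sigma_3)$ be the Pauli matrices. Order the endpoints of each edge arbitrarily and expand
\[
h_e=\bar h_e+(p_e\cdot\sigma)\otimes I+I\otimes(r_e\cdot\sigma),\qquad
\bar h_e=\frac{w_e}4I+\sum_{i,k}(C_e)_{ik}\,\sigma_i\otimes\sigma_k ,
\]
where $p_e,r_e\in\R^3$ and $C_e\in\R^{3\times3}$. We call $\bar h_e$ the field-free part of $h_e$.

\begin{definition}[The estimator]\label{def:R}
For $a,b\in\R^3$ let
\[
G_e(a,b)=\frac{w_e}2-\frac{w_e}{16}\bigl(|a|^2+|b|^2\bigr)+\frac12a^TC_eb+p_e\cdot a+r_e\cdot b .
\]
Let $G^*$ be the maximum of $G(a)=\sum_{e=(u,v)}G_e(a_u,a_v)$ over vectors $a_v\in\R^3$ with $|a_v|\le1$. Let $g_e$ be the difference between the two largest eigenvalues of $\bar h_e$, counted with multiplicity. Let $\mu$ be the largest value of $g(M)=\sum_{e\in M}g_e$ over matchings $M\subseteq E$. Set
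\[
R=G^*+\tfrac34\mu .
\]
\end{definition}

\begin{theorem}\label{thm:sandwich}
Every positive 2-local Hamiltonian on qubits satisfies $\Lambda\le R\le2\Lambda$.
\end{theorem}

\paragraph{Samplers.}
A \emph{$q$-query sampler} is a randomized procedure that first receives a random edge $e$, drawn with probability $w_e/W$. It then makes at most $q$ adaptive queries. A query names an endpoint $v$ of an edge received so far. The answer is an independent edge $f\ni v$, drawn with probability $w_f/d_v$. Every edge comes with its endpoints and its term. At the end the sampler outputs a number $\phi\in[-2,2]$.

\begin{lemma}\label{lm:sampler}
For every $\eps\in(0,1)$ there are $q=q(\eps)$ and a $q$-query sampler that satisfies $|W\,\E\phi-R|\le\eps W$ on every instance.
\end{lemma}

\begin{lemma}\label{lm:sim}
For every fixed $q\ge1$ and every $q$-query sampler there is a single-pass algorithm that uses $O_q(n^{1-1/(20q)}\log n)$ bits and estimates $\E\phi$ to additive error $o(1)$ with probability $1-o(1)$.
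\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $n$ below a constant depending on $\eps$, store the input. Otherwise compute $W$ exactly, and apply Lemma~\ref{lm:sim} to the sampler of Lemma~\ref{lm:sampler} with error $\eps/16$. With probability at least $2/3$ this gives $\hat R$ with $|\hat R-R|\le\eps W/8$. Output $\hat R+\eps W/8$. By Theorem~\ref{thm:sandwich} the output lies between $\Lambda$ and $2\Lambda+\eps W/4\le(2+\eps)\Lambda$.
\end{proof}

\section{Preliminaries}\label{sec:prelim}

\subsection{Two-qubit operators}
We write $\av{X}$ for the expectation of $X$ in the state under consideration. The \emph{Bloch vector} of qubit $v$ is $\av{\sigma^{(v)}}\in\R^3$. It has length at most $1$, and every such vector is the Bloch vector of a one-qubit state.

A \emph{Bell projector} is the projector onto a maximally entangled state of two qubits. It has the form
\begin{equation}\label{eq:bell}
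P=\frac14\Bigl(I+\sum_{i,k}O_{ik}\,\sigma_i\otimes\sigma_k\Bigr)
\end{equation}
for an orthogonal matrix $O$. The singlet projector has $O=-I$ and equals $(I-T)/2$, where $T$ swaps the two qubits. Any Bell projector can be turned into the singlet projector by a unitary on either one of its qubits. A \emph{Bell basis} is the image under local unitaries of the four projectors onto $\Phi^\pm=(|00\rangle\pm|11\rangle)/\sqrt2$ and $\Psi^\pm=(|01\rangle\pm|10\rangle)/\sqrt2$.

\begin{lemma}\label{lm:normal}
For every edge $e$ there is a Bell basis $P_{e,1},\dots,P_{e,4}$ such that $\bar h_e=\sum_j\lambda_{e,j}P_{e,j}$ with $\lambda_{e,1}\ge\dots\ge\lambda_{e,4}\ge0$. If $O_{e,j}$ is the matrix of $P_{e,j}$ in \eqref{eq:bell}, then
\begin{equation}\label{eq:G}
G_e(a,b)=\sum_{j=1}^4\lambda_{e,j}\Bigl(\frac12-\frac{|a-O_{e,j}b|^2}{16}\Bigr)+p_e\cdot a+r_e\cdot b .
\end{equation}
In particular $G_e$ is concave. Moreover $g_e\le w_e$, and $|p_e|$, $|r_e|$ and $\|C_e\|$ are at most $w_e/4$.
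\end{lemma}
\begin{proof}
We drop the index $e$. The map $h\mapsto(\sigma_2\otimes\sigma_2)h^T(\sigma_2\otimes\sigma_2)$ preserves positivity and negates every one-qubit Pauli factor. So $\bar h$ is the average of $h$ and its image, and $\bar h\succeq0$.

By the singular value decomposition, $C$ can be made diagonal by multiplying it on each side by a matrix in $SO(3)$. These rotations are induced by local unitaries. When $C$ is diagonal, $\bar h$ is diagonal in the standard Bell basis. Comparing Pauli coefficients gives $\sum_j\lambda_j=w$ and $\sum_j\lambda_jO_j=4C$. This yields \eqref{eq:G}, $g\le w$ and $\|C\|\le w/4$. Finally, for a unit vector $s$ we have $s\cdot p=\frac14\tr[h\,((s\cdot\sigma)\otimes I)]\le w/4$, and likewise for $r$.
\end{proof}

The next lemma contains the usual star bound (see \cite{AGM20}).

\begin{lemma}\label{lm:overlap}
Let $P_1,\dots,P_t$ be Bell projectors, any two of which share exactly one qubit. Then $\|\sum_iP_i\|\le(t+1)/2$.
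\end{lemma}
\begin{proof}
If $X$ acts on one qubit of $P_i$, then $P_iXP_i=\frac12(\tr X)P_i$. By \eqref{eq:bell} it follows that $P_iP_jP_i=P_i/4$ for $i\neq j$, so $\|P_iP_j\|=1/2$. The norm of $\sum_iP_i$ equals the norm of the block matrix $(P_iP_j)_{i,j}$. This is at most the norm of the scalar matrix $(\|P_iP_j\|)_{i,j}$, which is $1+(t-1)/2$.
\end{proof}

\subsection{Matchings}
A \emph{fractional matching} is a vector $y\in\R_{\ge0}^E$ with $\sum_{e\ni v}y_e\le1$ for all $v$. We write $\mu_{\rm frac}$ for the maximum of $\sum_eg_ey_e$ over fractional matchings.

\begin{theorem}[Edmonds \cite{Edm65}]\label{thm:edmonds}
A fractional matching $y$ is a convex combination of matchings if $\sum_{e\subseteq S}y_e\le(|S|-1)/2$ for every vertex set $S$ of odd size.
\end{theorem}

The following fact is standard (see \cite{PS04,NO08}). We include a proof in Appendix~\ref{app:local}.

\begin{lemma}\label{lm:local}
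For all $L$ and $\eps>0$ there are a radius $\rho$ and a randomized rule with the following properties. On any graph with nonnegative edge weights and maximum degree at most $L$, the rule selects a matching whose expected weight is at least $1-\eps$ times the maximum. Whether an edge is selected depends only on its neighborhood of radius $\rho$ and on independent coins attached to that neighborhood.
\end{lemma}

\section{The excess of a pair of qubits and its properties}\label{sec:excess}

The following quantity measures how far a state exceeds the bracket in \eqref{eq:G}.

\begin{definition}[Excess]\label{def:excess}
Fix a state, and let $P$ be a Bell projector with matrix $O$ on two qubits whose Bloch vectors are $a$ and $b$. The \emph{excess} of $P$ is
\[
x(P)=\av{P}-\frac12+\frac{|a-Ob|^2}{16}.
\]
\end{definition}

The excess does not depend on the order of the two qubits. It is also unchanged when the same local unitaries are applied to the state and to $P$.

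\begin{lemma}\label{lm:pair}
In every state the following hold.
\begin{enumerate}
\item If $P$ is a Bell projector with $x(P)>0$, then $x(P)\le(5\av{P}-2)/6$.
\item If $P_1,P_2$ are distinct members of a Bell basis, then $x(P_1)+x(P_2)\le0$.
\end{enumerate}
\end{lemma}
\begin{proof}
For the first part we may assume that $P$ is the singlet projector. Then $a-Ob=a+b=\av{J}$, where $J=\sigma\otimes I+I\otimes\sigma$. For a unit vector $s$, the Hermitian operator $s\cdot J$ has norm $2$ and annihilates the singlet. Writing $F=\av{P}$, we get $|a+b|\le2(1-F)$, and so
\[
x(P)\le F-\frac12+\frac{(1-F)^2}4=\frac{(1+F)^2-2}4 .
\]
Thus $x(P)>0$ forces $F>2/5$. The right hand side is convex in $F$, and it is at most $(5F-2)/6$ at $F=2/5$ and at $F=1$. This proves the first part.

For the second part let $F_j=\av{P_j}$ for the four members of the basis. We may assume that the basis is the standard one and that $P_1$ is the singlet projector. Since $J_3=2(|\Phi^+\rangle\langle\Phi^-|+|\Phi^-\rangle\langle\Phi^+|)$, the number $\av{J_3}^2$ is at most $16$ times the product of the probabilities of $\Phi^+$ and $\Phi^-$. In the same way $J_1$ couples $\Phi^+$ with $\Psi^+$, and $J_2$ couples $\Phi^-$ with $\Psi^+$. Therefore
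\[
x(P_1)\le F_1-\tfrac12+F_2F_3+F_2F_4+F_3F_4 .
\]
The same bound holds with the indices $1$ and $2$ exchanged. With $\theta=F_3+F_4=1-F_1-F_2$, the two bounds add up to
\[
x(P_1)+x(P_2)\le-\theta+(1-\theta)\theta+2F_3F_4=-F_3^2-F_4^2\le0 .\qedhere
\]
\end{proof}

\section{Technical overview of our analysis}\label{sec:overview}

This section is informal and is not used in the proofs.

\paragraph{Unentangled states.}
Consider a mixture of pure product states, with random unit Bloch vectors $\alpha,\beta$ whose means are $a,b$. Then
\[
\av{P}=\tfrac12-\tfrac18\E|\alpha-O\beta|^2\le\tfrac12-\tfrac18|a-Ob|^2 .
\]
So no excess is positive, and $G^*$ bounds the energy of all such states. Conversely, $G(a)$ is at most the sum of two energies: that of the product state with Bloch vectors $a$, and that of the maximally mixed state. This gives the factor $2$ for classical instances.

\paragraph{Paying for entanglement.}
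The maximally mixed state leaves room for improvement. Placing Bell states on the edges of a matching keeps every one-qubit marginal maximally mixed. The other edges are therefore unaffected, and the energy grows by at least $\frac34\mu$. It remains to show that the positive excesses of any state, multiplied by $4/3$, lie in the matching polytope.

\paragraph{Why the usual star bound is not enough.}
Lemma~\ref{lm:overlap} says that $\sum_i(\av{P_i}-\frac12)\le\frac12$ over any star. Now take the equal mixture of the singlet and $|00\rangle$. Its singlet probability is exactly $1/2$, but its excess is $1/16$. The usual bound allows a star with $D$ such edges, and its total excess would be $D/16$. We need a bound that does not grow with $D$. The constant $1/2$ is not correct either: a state that maximizes the total singlet probability on a path with two edges can have total excess $\frac12+\frac1{72}$. We prove the bound $7/12$, and this is small enough for the odd set constraints.

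\section{Proof of main technical theorem (Theorem~\ref{thm:sandwich})}\label{sec:sandwich}

We rely on the following lemma, which is proved in Section~\ref{sec:star}.

\begin{lemma}[Star inequality]\label{lm:star}
Let $0,1,\dots,D$ be distinct qubits with $D\ge1$, and let $P_i$ be a Bell projector on qubits $0$ and $i$. In every state,
\[
\sum_{i=1}^Dx(P_i)\le\frac12+\frac1{4D}.
\]
\end{lemma}

\subsection{Excesses and the matching polytope}

\begin{lemma}\label{lm:polytope}
Fix a state and a Bell projector $P_e$ on each edge $e$, and let $y_e=\max\{x(P_e),0\}$. Then $\frac43y$ is a convex combination of matchings.
\end{lemma}
\begin{proof}
Suppose that a vertex $v$ is incident to exactly $D\ge1$ edges with $y_e>0$. Lemma~\ref{lm:pair}(1) and Lemma~\ref{lm:overlap} give
\[
\sum_{e\ni v}y_e\le\frac16\Bigl(\frac{5(D+1)}2-2D\Bigr)=\frac{D+5}{12}.
\]
This is at most $7/12$ for $D\le2$. For $D\ge3$, Lemma~\ref{lm:star} gives the bound $7/12$. Hence the entries of $\frac43y$ sum to at most $7/9$ at every vertex.

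Any two edges within a set of three vertices share exactly one vertex. The displayed calculation therefore applies to those among them with $y_e>0$, with $D\le3$. It bounds the sum of $\frac43y$ on the set by $\frac43\cdot\frac8{12}<1$. On an odd set $S$ with $|S|\ge5$, the sum is at most $\frac79\cdot\frac{|S|}2\le\frac{|S|-1}2$. The lemma follows from Theorem~\ref{thm:edmonds}.
\end{proof}

\subsection{Putting it together}

\begin{lemma}\label{lm:states}
We have $\Lambda\ge G^*-W/4$ and $\Lambda\ge W/4+\frac34\mu$.
\end{lemma}
\begin{proof}
In a product state with Bloch vectors $a,b$ on the endpoints of $e$, the energy of $h_e$ is $w_e/4+a^TC_eb+p_e\cdot a+r_e\cdot b$. Subtracting $G_e(a,b)-w_e/4$ from this leaves
\[
\frac{w_e}{16}\bigl(|a|^2+|b|^2\bigr)+\frac12a^TC_eb=\frac1{16}\sum_j\lambda_{e,j}|a+O_{e,j}b|^2\ge0 .
\]
Summing over the edges at a maximizer of $G$ proves the first bound.

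For the second, let $M$ be a matching with $g(M)=\mu$. Put the state $P_{e,1}$ on each $e\in M$, and the maximally mixed state on every other qubit. The graph is simple, so the endpoints of an edge $e\notin M$ lie in different tensor factors. Their joint state is $I/4$, which has energy $w_e/4$. An edge $e\in M$ has energy $\lambda_{e,1}$. This is at least $w_e/4+\frac34g_e$, because $w_e\le\lambda_{e,1}+3\lambda_{e,2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sandwich}]
Adding the two bounds of Lemma~\ref{lm:states} gives $R\le2\Lambda$.

For the other direction take a top eigenvector of $H$, with Bloch vectors $a_v$. Fix an edge $e=(u,v)$ and write $x_j=x(P_{e,j})$, $\lambda_j=\lambda_{e,j}$ and $\lambda_5=0$. By \eqref{eq:G} and summation by parts,
\[
\av{h_e}-G_e(a_u,a_v)=\sum_{j=1}^4\lambda_jx_j=\sum_{j=1}^4(\lambda_j-\lambda_{j+1})(x_1+\dots+x_j).
\]
By Lemma~\ref{lm:pair}(2), any two of the $x_j$ have a nonpositive sum. Averaging over pairs, so do any three or four of them. All summands with $j\ge2$ in the last sum are thus nonpositive, and we get $\av{h_e}\le G_e(a_u,a_v)+g_ey_e$ with $y_e=\max\{x(P_{e,1}),0\}$. Lemma~\ref{lm:polytope} gives $\sum_eg_ey_e\le\frac34\mu$. Summing over the edges yields $\Lambda\le G^*+\frac34\mu$.
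\end{proof}

\section{Proof of main technical lemma (Lemma~\ref{lm:star})}\label{sec:star}

\paragraph{Proof outline.}
We split the sum of the squared terms in the excesses into a mean part and a variance part. Each part is bounded by the expectation of a quadratic polynomial in one operator, the sum of the swaps with the center. The lemma then follows by completing a square.

\begin{proof}[Proof of Lemma~\ref{lm:star}]
By purifying, we may assume that the state is a unit vector $\psi$. By applying a unitary to each qubit $i\ge1$, we may assume that each $P_i$ is the singlet projector $(I-T_{0i})/2$. Here $T_{ij}$ swaps qubits $i$ and $j$. Set
\[
Y=\sum_{i=1}^DT_{0i},\qquad z_i=\av{\sigma^{(0)}+\sigma^{(i)}},\qquad Q_{ij}=\frac{I-T_{ij}}2\quad(1\le i<j\le D).
\]
Then
\begin{equation}\label{eq:sumx}
\sum_ix(P_i)=-\frac{\av{Y}}2+\frac1{16}\sum_i|z_i|^2,\qquad
D\sum_i|z_i|^2=\Bigl|\sum_iz_i\Bigr|^2+\sum_{i<j}|z_i-z_j|^2 .
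\end{equation}
Below, $s\in\R^3$ is an arbitrary unit vector and $S_i=s\cdot\sigma^{(i)}$.

\emph{The mean.} We have $T_{0i}S_0=S_iT_{0i}$. Also $(S_0+S_i)T_{0i}=S_0+S_i$, since $S_0+S_i$ annihilates the singlet. Hence $S_0Y+YS_0=\sum_i(S_0+S_i)$, and by Cauchy--Schwarz $s\cdot\sum_iz_i\le2\|S_0\psi\|\,\|Y\psi\|=2\|Y\psi\|$. Therefore
\begin{equation}\label{eq:mean}
\Bigl|\sum_iz_i\Bigr|^2\le4\av{Y^2}.
\end{equation}

\emph{The variance.} The operator $K=S_i-S_j$ has norm $2$ and anticommutes with $T_{ij}$. So $K=KQ_{ij}+Q_{ij}K$, and
\[
s\cdot(z_i-z_j)=\av{K}\le2\|K\psi\|\,\|Q_{ij}\psi\|\le4\av{Q_{ij}}^{1/2}.
\]
Thus $|z_i-z_j|^2\le16\av{Q_{ij}}$. Three qubits have no totally antisymmetric state, so the antisymmetrizer on qubits $0,i,j$ vanishes:
\[
I-T_{0i}-T_{0j}-T_{ij}+T_{0i}T_{0j}+T_{0j}T_{0i}=0 .
\]
Equivalently, $T_{0i}T_{0j}+T_{0j}T_{0i}=T_{0i}+T_{0j}-2Q_{ij}$. Summing over $i<j$ gives
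\[
Y^2=DI+(D-1)Y-2\sum_{i<j}Q_{ij}.
\]
Therefore
\begin{equation}\label{eq:var}
\sum_{i<j}|z_i-z_j|^2\le8\bigl(D+(D-1)\av{Y}-\av{Y^2}\bigr).
\end{equation}

Substituting \eqref{eq:mean} and \eqref{eq:var} into \eqref{eq:sumx}, we obtain
\[
\sum_ix(P_i)\le-\frac{\av{Y}}2+\frac{8D+8(D-1)\av{Y}-4\av{Y^2}}{16D}
=\frac12+\frac{1-\av{(Y+I)^2}}{4D}\le\frac12+\frac1{4D}.\qedhere
\]
\end{proof}

\section{Computing the estimator in one pass}\label{sec:alg}

\subsection{Proof of Lemma~\ref{lm:sampler}}
We describe a random assignment of vectors to the vertices and a random matching. We then check that each can be evaluated at one edge with a constant number of queries.

\paragraph{The concave program.}
We use projected stochastic gradient ascent. Let $T=\lceil4/\eps^2\rceil$, $\eta=2/\sqrt T$ and $a_v^0=0$. In round $t$ each vertex $v$ draws an independent edge $f\ni v$ with probability $w_f/d_v$. It sets
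\[
\gamma_v^t=\nabla_{a_v}G_f(a^t)/w_f,\qquad a_v^{t+1}=\operatorname{proj}(a_v^t+\eta\gamma_v^t),
\]
where $\operatorname{proj}$ is the projection onto the unit ball. Conditioned on $a^t$, the mean of $\gamma_v^t$ is $\nabla_{a_v}G(a^t)/d_v$. By Lemma~\ref{lm:normal}, $|\gamma_v^t|\le\frac18+\frac18+\frac14=\frac12$.

Let $a^*$ maximize $G$. Since projection does not increase distances,
\[
|a_v^{t+1}-a_v^*|^2\le|a_v^t-a_v^*|^2-2\eta\,\gamma_v^t\cdot(a_v^*-a_v^t)+\eta^2/4 .
\]
Multiply by $d_v$, sum over $v$, take expectations and use the concavity of $G$. With $U_t=\E\sum_vd_v|a_v^t-a_v^*|^2$ this gives
\[
2\eta\,\bigl(G^*-\E G(a^t)\bigr)\le U_t-U_{t+1}+\eta^2W/2 .
\]
We have $U_0\le2W$. So for an independent uniform $t\in\{0,\dots,T-1\}$,
\begin{equation}\label{eq:sgd}
0\le G^*-\E G(a^t)\le\frac W{\eta T}+\frac{\eta W}4=\frac W{\sqrt T}\le\frac{\eps W}2 .
\end{equation}

\paragraph{The matching.}
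Let $L=\lceil8/\eps\rceil$. Each vertex draws $L$ further independent incident edges from the same distribution. Let $E'$ be the set of edges drawn by both of their endpoints, so that $E'$ has maximum degree at most $L$. For $e=(u,v)$,
\[
g_e\Pr[e\notin E']\le w_e\exp(-Lw_e/d_u)+w_e\exp(-Lw_e/d_v)\le(d_u+d_v)/L .
\]
An optimal matching therefore loses at most $2W/L$ in expectation when it is restricted to $E'$. Let $M$ be the matching that Lemma~\ref{lm:local} selects in $E'$, with weights $g$ and error $\eps/4$. Since $\mu\le W$,
\begin{equation}\label{eq:match}
0\le\mu-\E g(M)\le\eps W/2 .
\end{equation}

\paragraph{The sampler.}
Given its initial edge $e=(u,v)$, the sampler picks $t$ and outputs
\[
\phi=\frac{G_e(a_u^t,a_v^t)+\frac34g_e\mathbf 1[e\in M]}{w_e}.
\]
By Lemma~\ref{lm:normal}, $|G_e|\le w_e$ on the unit balls, so $|\phi|\le2$. The draws of the two processes are made by queries when they are first needed, and are remembered afterwards. They are therefore independent of $e$. Computing $a_v^t$ takes fewer than $2^t$ queries. Listing the edges of $E'$ at a vertex takes at most $L+L^2$ queries, so Lemma~\ref{lm:local} lets us decide whether $e\in M$ with $O_\eps(1)$ queries. Finally $W\,\E\phi=\E G(a^t)+\frac34\E g(M)$, and the lemma follows from \eqref{eq:sgd} and \eqref{eq:match}.\qed

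\subsection{Proof of Lemma~\ref{lm:sim}}\label{sec:sim}
As in \cite{SSSV25,ABFS25,ABF26}, we store samples at a random set of vertices and reweight the runs that stay inside this set. Vertices of large degree are always stored. Let $k=\lceil n^{0.7}\rceil$ and $N=\lceil n^{0.1}\rceil$, and let $\pi$ be the power of $2$ with $n^{-1/(20q)}\le\pi<2n^{-1/(20q)}$. All samples below are drawn in proportion to $w$, by independent reservoir sampling.

\paragraph{During the pass.}
The algorithm maintains $W$ and the following data.
\begin{enumerate}
\item It stores $N$ edges sampled from the whole stream.
\item An $Nq$-wise independent hash function marks each vertex with probability $\pi$. For each marked vertex the algorithm stores $q$ sampled incident edges. It aborts if more than $2\pi n$ vertices are marked, which has probability $o(1)$ by Chebyshev's inequality.
\item It keeps a weighted Misra--Gries table \cite{MG82} with $k$ counters. For each endpoint $v$ of an arriving edge $e$, it inserts $v$ if absent and adds $w_e$ to its counter. If there are now $k+1$ counters, it subtracts the smallest from all of them and deletes the zero entries. For each $v$ in the table it also stores the total weight $\hat d_v$ of the edges at $v$ since its last insertion, and $Nq$ samples from these edges.
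\end{enumerate}
This takes $O_q((\pi n+kN)\log n)$ bits, which is within the claimed bound.

Each subtraction affects $k+1$ counters, so the subtracted amounts add up to at most $2W/k$. Hence $d_v-\hat d_v\le2W/k$ for all $v$, where $\hat d_v=0$ if $v$ is not in the final table. Call $v$ \emph{heavy} if $\hat d_v\ge Wn^{-0.4}$, and \emph{light} otherwise. This classification is deterministic. A light vertex has $d_v\le3Wn^{-0.4}$. A sample stored in the table for a heavy vertex is within total variation distance $(d_v-\hat d_v)/d_v\le2n^{-0.3}$ of a true answer to a query.

\paragraph{After the pass.}
Run the sampler $N$ times with independent coins, once from each of the $N$ sampled edges. Queries at a heavy vertex are answered from a block of $q$ table samples reserved for the current run. The $j$-th query of a run at a light vertex $v$ is answered by the $j$-th sample stored for $v$ in item 2. If $v$ is not marked, the run fails. Set $Z_i=0$ if run $i$ fails. Otherwise set $Z_i=\phi_i\pi^{-\ell_i}$, where $\phi_i$ is its output and $\ell_i\le q$ is the number of distinct light vertices it queried. Return the average of the $Z_i$.

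\paragraph{Analysis.}
Consider an ideal experiment in which every query gets a true independent answer and every run has its own independent marks. We let failed runs continue to the end, still with $Z_i=0$. The $Z_i$ are then independent. Given its transcript, run $i$ succeeds with probability $\pi^{\ell_i}$. So $\E Z_i=\E\phi$ and $\E Z_i^2\le4\pi^{-q}\le4n^{1/20}$. The average has variance $O(n^{-1/20})$, and is therefore $\E\phi\pm o(1)$ with probability $1-o(1)$.

To compare the real experiment with the ideal one, give unmarked light vertices samples as well, and expose samples and marks only when they are used. At most $Nq$ marks are exposed, so they are independent. The two experiments can be coupled to agree unless one of two events occurs in the course of the coupling. The first is that an answer at a heavy vertex differs, which has probability at most $2Nqn^{-0.3}=o(1)$. The second is that two ideal runs query the same light vertex.

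To bound the second event, let $f_0,f_1,\dots$ be the edges received in one ideal run. We claim that a fixed vertex $v$ is an endpoint of one of $f_0,\dots,f_i$ with probability at most $3^id_v/W$. This holds for $i=0$. If it holds for $i$, then for every edge $f$
\[
\Pr[f_{i+1}=f]\le\sum_{u\in f}\frac{3^id_u}W\cdot\frac{w_f}{d_u}=\frac{2\cdot3^iw_f}W ,
\]
and summing over $f\ni v$ gives the claim for $i+1$. A run thus queries a given light vertex with probability at most $3^{q+1}n^{-0.4}$. The second event has probability at most $N^2q\,3^{q+1}n^{-0.4}=o(1)$.\qed

\section{Field-free terms in logarithmic space (Theorem~\ref{thm:log})}\label{sec:log}

Without fields we have $G^*=W/2$, so only the matching has to be estimated. A factor $2$ estimate turns out to be enough.

\begin{lemma}\label{lm:forward}
For every $\eps\in(0,1)$ there is a single-pass algorithm that uses $O_\eps(\log n)$ bits and, with probability at least $2/3$, outputs a number $\hat Y$ with $\frac12\mu_{\rm frac}-\eps W\le\hat Y\le\mu+\eps W$.
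\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:log}]
Take a top eigenvector and let $F_e=\av{P_{e,1}}$. Since $h_e=\bar h_e$,
\[
\av{h_e}\le\lambda_{e,2}+g_eF_e\le\frac{w_e}2+\frac{g_e}2\max\{2F_e-1,0\}.
\]
Apply Lemma~\ref{lm:overlap} to the edges at a vertex that have $F_e>1/2$. It shows that the numbers $\max\{2F_e-1,0\}$ form a fractional matching. Hence $\Lambda\le W/2+\mu_{\rm frac}/2$. On the other hand, Lemma~\ref{lm:states} gives $W/2+\mu\le2\Lambda$. Run Lemma~\ref{lm:forward} with error $\eps/8$ and output $W/2+\hat Y+\eps W/8$. The output lies between $\Lambda$ and $2\Lambda+\eps W/4\le(2+\eps)\Lambda$.
\end{proof}

\paragraph{Proof outline for Lemma~\ref{lm:forward}.}
The local ratio algorithm for matchings \cite{PS17}, run in reverse stream order, gives each edge a value that depends only on later edges. These values add up to a $2$-approximation. The chains of dependence may be long, however. We therefore solve the equations defining the values approximately, by a constant number of gradient steps. First we reduce to bounded weights by a standard bucketing step, and to bounded degrees by keeping the edges with few later neighbors, as in \cite{CJMM17}.

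\begin{proof}[Proof of Lemma~\ref{lm:forward}]
Let $K=\lceil8/\eps\rceil$, $B=K^K$ and $L=KB$. Ignore edges with $g_e=0$.

\emph{Bounded weights.} The level of $e$ is $\lfloor\log_Kg_e\rfloor$. Pick a uniform residue modulo $K$ and discard all edges whose level has this residue. With probability at least $0.9$ the discarded edges have $g$-weight at most $10W/K$, and we assume that this holds. The remaining edges fall into \emph{bands} of $K-1$ consecutive levels. Weights within a band differ by a factor of at most $B$. Weights in bands that are $i$ apart differ by a factor of at least $K^i$.

Take an optimal matching in each band, and merge these matchings greedily, from the heaviest band down. A kept edge blocks at most two edges of each lighter band. Hence
\begin{equation}\label{eq:bands}
\sum_{\text{bands }A}\mu(A)\le\Bigl(1+\frac2{K-1}\Bigr)\mu\le\mu+\frac{4W}K .
\end{equation}

\emph{Bounded degrees.} Fix a band $A$, and rescale by a power of $K$ so that its weights lie in $[1/B,1]$. Call $e\in A$ \emph{active} if each of its endpoints is incident to at most $L$ later edges of $A$. Let $A'$ be the set of active edges. Every inactive edge touches one of the at most $2|A|/L$ vertices of degree greater than $L$ in $A$. Hence
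\begin{equation}\label{eq:active}
\mu_{\rm frac}(A)\le\mu_{\rm frac}(A')+2|A|/L\le\mu_{\rm frac}(A')+2g(A)/K .
\end{equation}

\emph{Gradient steps.} For $z\in[0,1]^{A'}$ let $S_e(z)$ be the sum of $z_f$ over the active edges $f$ that arrive after $e$ and share an endpoint with it. Let $V_e(z)=z_e+S_e(z)-g_e$, so that $|V_e(z)|\le\Gamma:=2L+1$. Since the graph is simple,
\[
z\cdot V(z)=\frac12\sum_v\Bigl(\sum_{e\ni v}z_e\Bigr)^2-\sum_eg_ez_e ,
\]
and this is a convex function of $z$. Let $T=\Gamma^2(KB)^4$, $\eta=1/(\Gamma\sqrt T)$ and $z^0=0$. Let $z_e^{t+1}$ be the point of $[0,1]$ nearest to $z_e^t-\eta V_e(z^t)$. For any $z'\in[0,1]^{A'}$,
\[
2\eta\,(z_e^t-z'_e)V_e(z^t)\le(z_e^t-z'_e)^2-(z_e^{t+1}-z'_e)^2+\eta^2\Gamma^2 .
\]
Sum over $e$, average over $0\le t<T$, and let $\bar z$ be the average of these $z^t$. Because $V$ is affine and $z\cdot V(z)$ is convex, we get
\[
(\bar z-z')\cdot V(\bar z)\le|A'|\,\Gamma/\sqrt T=|A'|/(KB)^2 .
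\]
Now choose $z'_e=\max\{g_e-S_e(\bar z),0\}=\max\{\bar z_e-V_e(\bar z),0\}$. In both cases of the maximum, $(\bar z_e-z'_e)V_e(\bar z)\ge(\bar z_e-z'_e)^2$. By Cauchy--Schwarz,
\[
\Delta:=\sum_e|\bar z_e-z'_e|\le|A'|/(KB)\le g(A)/K .
\]

Let $Y_A=\sum_{e\in A'}\bar z_e$ and $c_v=\sum_{e\ni v}\bar z_e$. Every active edge $e=(u,v)$ satisfies
\[
g_e\le z'_e+S_e(\bar z)\le c_u+c_v+|\bar z_e-z'_e| .
\]
Summing against a fractional matching gives $\mu_{\rm frac}(A')\le2Y_A+\Delta$.

For a bound in the other direction, build a matching $M$ greedily, in stream order, from the edges with $z'_e>0$. Each $e\in M$ has $g_e=z'_e+S_e(\bar z)$. Each other edge $f$ with $z'_f>0$ is counted in $S_e$ for some $e\in M$. Each edge with $z'_f=0$ has $\bar z_f=|\bar z_f-z'_f|$. It follows that $\mu(A)\ge g(M)\ge Y_A-\Delta$.

Undo the rescalings and let $Y=\sum_AY_A$. The last two bounds, together with \eqref{eq:bands} and \eqref{eq:active}, give
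\begin{equation}\label{eq:Y}
\mu_{\rm frac}\le2Y+13W/K,\qquad Y\le\mu+5W/K .
\end{equation}

\emph{Implementation.} Set $\bar z_e=0$ for all edges that are not active. If $e$ is drawn with probability $w_e/W$, then $\bar z_e/w_e$ lies in $[0,B]$ and has mean $Y/W$. So $O(B^2K^2)$ independent samples estimate $Y$ within $W/K$ with probability $0.9$. By \eqref{eq:Y} this suffices.

Each sample is maintained by reservoir sampling and is the root of a tree of stored edges from its band. The tree is erased whenever the sample is replaced. An edge at depth at most $T$ stores, as its children, the first $L+1$ later edges of the band at each of its endpoints. At the end of the stream the children reveal whether the edge is active. If it is, they include all its later neighbors in the band. By induction on $t$, the tree determines $z_f^t$ for every active edge $f$ at depth at most $T-t$. It therefore determines $\bar z_e$ at the root. The tree has $O_\eps(1)$ edges, and each takes $O(\log n)$ bits.
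\end{proof}

\appendix
\section{Proof of Lemma~\ref{lm:local}}\label{app:local}

We may assume $\eps<1$. Let $\ell=\lceil3/\eps\rceil$, write $g$ for the weights, and let $M^*$ be an optimal matching. A \emph{move} is a nonempty matching $A$ contained in a path with at most $2\ell$ vertices. Applying $A$ to a matching $M$ removes the edges of $M$ that touch $A$, and then adds $A$. The \emph{gain} of $A$ is the resulting change in weight.

We claim that for every $M$ the positive gains of all moves add up to at least $(1-2/\ell)g(M^*)-g(M)$. The components of $M\triangle M^*$ are alternating paths and cycles. In a component with $m>\ell$ edges of $M^*$, list these edges in order and regard the list as cyclic. Delete $\lceil m/\ell\rceil$ of them, spaced at most $\ell$ apart and rotated uniformly at random. Each edge is deleted with probability at most $2/\ell$, so some choice deletes weight at most $2g(M^*)/\ell$ in total. In each remaining component, the edges of $M^*$, if there are any, form a move. Each edge of $M\setminus M^*$ touches at most one of these moves, and the edges of $M\cap M^*$ touch none. Adding their gains proves the claim.

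Every move shares a vertex with at most $K$ other moves, where $K\ge1$ depends only on $L$ and $\ell$. Start from the empty matching. In each round, activate every move independently with probability $\beta=1/(2K)$. Apply each activated move that has positive gain and shares no vertex with another activated move. The result is a matching, and its weight increases by at least the sum of the gains. A move of positive gain is applied with probability at least $\beta/2$. By the claim, the quantity $\Delta_t=(1-2/\ell)g(M^*)-\E g(M_t)$ after $t$ rounds satisfies $\Delta_{t+1}\le(1-\beta/2)\Delta_t$. After $\lceil(2/\beta)\ln\ell\rceil$ rounds the expected weight is at least $(1-3/\ell)g(M^*)$. Each round extends the radius of dependence by $O(\ell)$, which proves the lemma.\qed

\end{document}
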